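\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\Wh}{\widehat W}
\newcommand{\YH}{\widehat Y}
\newcommand{\ii}{\mathrm i}
\newcommand{\dpr}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Lax pairs for the generalised Ruijsenaars systems]{Lax pairs for all Hamiltonians of the generalised elliptic Ruijsenaars systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

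\begin{abstract}
For the elliptic Ruijsenaars system of a reduced root system, Chalykh constructed quantum Lax pairs for the Hamiltonians labelled by minuscule and quasi-minuscule coweights. He expected the underlying duality to hold for all Hamiltonians. We prove this, and obtain compatible quantum and classical Lax pairs with a spectral parameter for the whole hierarchy, with no genericity assumption on the couplings. The result is sharp: among Laurent polynomials in the exponentiated momenta, only the Hamiltonians of the hierarchy admit a Lax partner. We also show that the Lax equation is equivalent to the equations of motion, and that the algebra of Hamiltonians is finite over the algebra of spectral invariants, with an explicit bound on its rank. The rank is one for the smallest Lax matrices of all exceptional types.
\end{abstract}

\maketitle

\section{Introduction}
The Lax matrix of the elliptic Ruijsenaars system \cite{Ru,BC} describes the entire hierarchy. Every commuting flow preserves its spectrum, and its characteristic polynomial returns all the Hamiltonians; see \cite{Ha} for the quantum case. Building on the work of Cherednik \cite{C}, Komori and Hikami \cite{KH} extended the hierarchy from type $A$ to any reduced root system $R$. Their Hamiltonians are commuting difference operators $L^b$, one for each dominant coweight $b$. These span a polynomial algebra in $n=\operatorname{rank}R$ variables \cite{Ko}. A survey is given in \cite{Ch2}.

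Lax pairs for these systems are due to Chalykh \cite{Ch}. To a fundamental coweight $\lambda$ he attaches a matrix $\mathcal L$ of difference operators, of size $|W\lambda|$, depending on a spectral parameter. His Theorem 6.15 states that if $b$ is \emph{minuscule or quasi-minuscule}, then
\begin{equation}\label{intro}
[\mathcal L,\ L^b\,\mathbf 1+\mathcal A]=0
\end{equation}
for a matrix $\mathcal A$ that vanishes in the classical limit. This vanishing is what makes \eqref{intro} non-trivial and turns it into a classical Lax equation. In type $A$ all fundamental coweights are minuscule. For $E_8$, $F_4$ and $G_2$, on the other hand, the theorem covers just one of the $n$ flows.

The restriction comes from \cite[Proposition 6.13]{Ch}. There the Cherednik operators are substituted for the exponentiated momenta in a classical Hamiltonian of the dual system, and the result is shown to have a scalar classical limit. The proof needs an explicit formula for that Hamiltonian. Directly after the proposition, Chalykh states the expectation that a similar result holds for every $b$. We confirm this and establish the following, for all values of the couplings at which the $R$-matrices are defined.

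\smallskip
(1) The substitution is an isomorphism between the algebras of classical Hamiltonians of the two dual systems. Its inverse is the same substitution in the opposite direction, and for simply laced $R$ it is the identity (Theorem \ref{dual}).

(2) Every Hamiltonian has a quantum Lax partner, for each of the Lax matrices. These partners satisfy the zero-curvature equations (Theorem \ref{main}).

(3) No other Laurent polynomial in the exponentiated momenta has a classical Lax partner. The Lax equation is equivalent to the equations of motion. The functions $\tr L^k$ form a complete involutive family, already at one value of the spectral parameter. In fact, all Hamiltonians are integral over the algebra which they generate (Theorem \ref{spec}).
\smallskip

The substitution goes back to Etingof, Felder, Ma and Veselov \cite{EFMV}. From \cite{Ch} we take the unitary normalisation of the Cherednik operators and the plan of cancelling the poles and then using quasi-periodicity; in the differential case that argument is credited there to Etingof. Our new step is to work with \emph{traces} of the classical Cherednik operators in place of the $L^b$. Their poles are controlled by an invariant lattice, so no formula for them is needed, and they exist even at couplings where the definition of $L^b$ breaks down. The lattice is given by congruences of the kind used in \cite{GKM}, over a local version of the blow-up algebra of \cite{BFM}. To invert the substitution we use a symmetry between coordinates and dynamical variables, which for finite Weyl groups is known from elliptic Schubert calculus \cite{RW,LZZ,ZZ}. We do not consider the non-reduced case $C^\vee C_n$, for which all flows are treated in \cite[\S\,6.9]{Ch}, at generic couplings, by means of results of Rains \cite{Ra}.

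Section \ref{s2} fixes the notation and introduces the traces. Statements (1), (2) and (3) are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}, respectively.

\section{Elliptic Cherednik operators and their traces}\label{s2}

\subsection{}
Let $R$ be a reduced irreducible root system in a complexified Euclidean space $V$. It has Weyl group $W$, simple roots $a_1,\dots,a_n$ and fundamental coweights $b_1,\dots,b_n$. We write $Q^\vee\subset P^\vee$ for the coroot and coweight lattices, $P^\vee_+$ for the dominant coweights, $\le$ for the dominance order, and $\mu^+$ for the dominant element of $W\mu$.

The group $\Wh=W\ltimes t(P^\vee)$ acts on functions of $x\in V$, with $t(\mu)f(x)=f(x+c\mu)$. The step $c$ is treated as a variable. The affine roots are $a=\alpha+k\delta$ with $\alpha\in R$, $k\in\Z$, $\delta\equiv c$, and the corresponding reflections are $s_a=t(k\alpha^\vee)s_\alpha$. We put $a_0=\delta-\varphi$, where $\varphi$ is the highest root, and $s_i=s_{a_i}$. A bar denotes the linear part of an affine root or of an element of $\Wh$. Given a reduced decomposition $w=s_{i_1}\cdots s_{i_l}\omega$, with $\omega$ of length zero, the roots
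\[
\alpha^j=s_{i_1}\cdots s_{i_{j-1}}(a_{i_j})\,,\qquad j=1,\dots,l\,,
\]
form the set $\Inv(w)=\{a>0\mid w^{-1}a<0\}$. The set $\Inv(t(\mu))$ contains $\max(\dpr{\alpha,\mu},0)$ roots with linear part $\alpha$. See \cite[Chapter 2]{M} for these facts.

Let $\Gamma=\Z+\tau\Z$, let $\theta$ be the odd Jacobi theta function, and put
$\sigma_z(y)=\frac{\theta(y-z)\theta'(0)}{\theta(y)\theta(-z)}$.
As a function of $y$, this has simple poles on $\Gamma$, residue $1$ at $y=0$, and simple zeros on $z+\Gamma$. For $k,l\in\Z$ we have
\begin{equation}\label{sig}
\sigma_z(y)=-\sigma_y(z)\,,\quad \sigma_z(y+k+l\tau)=e^{2\pi\ii lz}\sigma_z(y)\,,\quad \sigma_z(y)\sigma_z(-y)=\wp(z)-\wp(y)\,.
\end{equation}
The couplings $m_\alpha\in\CC\setminus\Gamma$ are $W$-invariant and otherwise arbitrary.

\subsection{}
We treat the system of \cite{KH} and its dual \cite[\S\,6.2]{Ch} together. Choose either $(\alpha',\alpha'')=(\alpha,\alpha^\vee)$ for all $\alpha\in R$, or $(\alpha',\alpha'')=(\alpha^\vee,\alpha)$ for all $\alpha\in R$. Write $\alpha'=\kappa_\alpha\alpha$. Let $\xi\in V$ be the dynamical variable. For $a=\alpha+k\delta$ set
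\[
x_a=\kappa_\alpha(\dpr{\alpha,x}+kc)\,,\qquad \xi_a=\dpr{\alpha'',\xi}\,,\qquad m_a=m_\alpha\,.
\]
For $a=a_i$ we write $x_i,\xi_i,m_i$. In $\sigma_m(x_a)$ and $\sigma_m(\xi_a)$, the subscript $m$ stands for $m_a$. We call $\xi$ \emph{regular} if $\xi_\alpha\notin\Gamma$ for all $\alpha$. We also put
\[
\rho_m=\frac12\sum_{\alpha>0}m_\alpha\alpha'\,,\qquad \Lambda=\{v\in V\mid \dpr{\alpha'',v}\in\Z\ \ \forall\alpha\in R\}\,,
\]
so that $\dpr{a_i'',\rho_m}=m_i$ for $i\ge1$.

The \emph{dual system} corresponds to the other choice of $(\alpha',\alpha'')$. It has coordinate $\xi$, dynamical variable $\zeta$, and the same $\Wh$ and $m$. Its objects carry the superscript $\vee$. For instance,
\[
G_\mu(x)=\prod_{\dpr{\alpha,\mu}>0}\sigma_m(x_\alpha)^{\dpr{\alpha,\mu}}\,,\qquad
G^\vee_\mu(\xi)=\prod_{\dpr{\alpha,\mu}>0}\sigma_m(\xi_\alpha)^{\dpr{\alpha,\mu}}\,.
\]
Every statement below applies to both systems.

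Define $R(a)=\sigma_m(x_a)-\sigma_{\xi_a}(x_a)s_a$ and $\widehat R(a)=\sigma_m(\xi_a)^{-1}R(a)$, and let
\[
C_w(\xi)=\widehat R(\alpha^1)\cdots\widehat R(\alpha^l)\,w\,.
\]
Thus $C_\omega=\omega$ for $\omega$ of length zero, and
\begin{equation}\label{ci}
C_{s_i}(\xi)=\sigma_m(\xi_i)^{-1}\bigl(\sigma_m(x_i)s_i-\sigma_{\xi_i}(x_i)\bigr)\,.
\end{equation}
We use one result about these operators, a consequence of the Yang--Baxter and unitarity relations of \cite{KH}: the element $C_w$ is independent of the reduced decomposition, and
\begin{equation}\label{coc}
C_{uw}(\xi)=C_u(\xi)\,C_w(\bar u^{-1}\xi)\qquad\text{for all } u,w\in\Wh\,.
\end{equation}
See \cite[Propositions 6.16, 6.17]{Ch}, and \cite[Theorem 6.8]{Ch} for the braid relations of the dual system.

The Cherednik operators are $\YH^\mu=C_{t(\mu)}$ and $Y^\mu=G_\mu^\vee(\xi)\YH^\mu$, for $\mu\in P^\vee$. By \eqref{coc}, $\YH^\mu\YH^{\mu'}=\YH^{\mu+\mu'}$, and for $i\ge1$
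\begin{equation}\label{inter}
C_{s_i}(\xi)\,Y^\mu(s_i\xi)=Y^{s_i\mu}(\xi)\,C_{s_i}(\xi)\,.
\end{equation}
A reduced decomposition of $t(\mu)$ gives
\begin{equation}\label{word}
Y^\mu=R(\alpha^1)\cdots R(\alpha^l)\,t(\mu)=T_1\cdots T_l\,\omega\,,\qquad T_j=\sigma_m(x_{i_j})s_{i_j}-\sigma_{z_j}(x_{i_j})\,,\quad z_j=\xi_{\alpha^j}\,.
\end{equation}
So the poles of $Y^\mu$ in $\xi$ lie on the hyperplanes $\xi_\alpha\in\Gamma$ with $\dpr{\alpha,\mu}\ne0$.

Let $E_v=e^{2\pi\ii\dpr{v,x}}$. By \eqref{sig}, shifting $\xi$ by $u+\tau v$ with $u,v\in\Lambda$ conjugates each $R(a)$ by $E_v$. Hence, as in \cite[Lemma 6.21]{Ch},
\begin{equation}\label{shift}
Y^\mu(\xi+u+\tau v)=e^{2\pi\ii c\dpr{v,\mu}}E_v\,Y^\mu(\xi)\,E_v^{-1}\,.
\end{equation}

\subsection{}
The coefficients of our operators have the form $h(x,c,\xi)/(\Theta(x,c)g(\xi))$, where $h,g$ are entire and $\Theta$ is a product of functions $\theta(x_a)$. The \emph{classical limit}, marked by a subscript $c$, sets $c=0$ in the coefficients and replaces $t(\mu)$ by $e^\mu=e^{\dpr{\mu,p}}$. It creates no new poles in $\xi$. Let $\D_q$ be the algebra of difference operators. Their classical limits lie in $A_0=\CC(V)[P^\vee]$, where $\CC(V)$ is the field of meromorphic functions. The limit of $c^{-1}[\,\cdot\,,\cdot\,]$ is the Poisson bracket $\{e^\mu,f\}=(\partial_\mu f)e^\mu$.

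The algebra $\D_q*W$ acts on the space $M$ of columns $f=(f_w)_{w\in W}$ by
\begin{equation}\label{rep}
(Df)_w=w(D)f_w\quad(D\in\D_q)\,,\qquad (uf)_w=f_{wu}\quad(u\in W)\,,
\end{equation}
where $w(D)=wDw^{-1}$. This is the induced module of \cite{Ch}. The same formulas represent $A_0*W$ by matrices over $A_0$, and the trace of $\sum_u D_uu$ is $\sum_w w(D_1)$.

Let $e\in\CC W$ be the symmetrizer. If $\rho_m$ is regular, the Hamiltonians $L^b\in\D_q$ of \cite{KH} are defined by $Y^b(-\rho_m)e=L^be$, for $b\in P^\vee_+$. We start from a different family.

\begin{defi}
For $b\in P^\vee_+$ with stabiliser $W_b$, let $S_b(\xi)=|W_b|^{-1}\tr Y^b_c(\xi)$. Let $\I\subset A_0^W$ be the $\CC$-span of the $S_b(\xi)$ over all $b$ and all regular $\xi$.
\end{defi}
We shall see in Theorem \ref{main} that $\I$ is the span of the $L^b_c$ whenever $\rho_m$ is regular.

\subsection{}
Call $H=\sum_\mu f_\mu e^\mu\in A_0^W$ \emph{monic of weight} $b$ if $f_b=G_b$, and $f_\mu=0$ unless $\mu^+\le b$. A product of monic elements is monic, and the weights add.

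\begin{lemma}\label{expand}
(i) The coefficient of $t(\mu)$ in $Y^\mu_c$ is $G_\mu$. Any other translation $t(\mu')$ occurring in $Y_c^\mu$ has $(\mu')^+<\mu^+$. In particular, $S_b(\xi)$ is monic of weight $b$.

(ii) Every element of $\I$ has the form $\sum_\mu h_\mu G_\mu e^\mu$, where the $h_\mu(x)$ are periodic under $\Lambda^\vee+\tau\Lambda^\vee$ and have poles only on the hyperplanes $x_\alpha\in\Gamma$.
\end{lemma}

\begin{proof}
Expand $T_1\cdots T_l\,\omega$ by either keeping or omitting $s_{i_j}$ in each factor. Fix one such choice. Let $u_j$ be the product of the letters kept among the first $j$, and put $\beta_j=u_{j-1}(a_{i_j})$. The resulting term is
\begin{equation}\label{term}
\pm\prod_{j\ \mathrm{kept}}\sigma_m(x_{\beta_j})\prod_{j\ \mathrm{omitted}}\sigma_{z_j}(x_{\beta_j})\cdot u\,,\qquad u=u_l\,\omega\,.
\end{equation}
Keeping all letters gives $G_\mu t(\mu)$ at $c=0$. Otherwise $u<t(\mu)$ in the Bruhat order. If $u=t(\mu')$, this implies $(\mu')^+\le\mu^+$, see \cite[\S\,2.7]{M}. Equality is impossible, because $W$-conjugate translations have equal length. This proves (i).

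For (ii), take a term with $u=t(\mu')$ and put $c=0$. The kept letters describe a gallery of alcoves, and successive crossings of one wall have opposite directions. So the kept $\beta_j$ consist of $\Inv(u)$ and of some pairs $\{a,-a\}$. By \eqref{sig}, the first product in \eqref{term} is $G_{\mu'}$ times a product of elliptic functions $\wp(m_\alpha)-\wp(x_\alpha)$.

The second product is $\Lambda^\vee$-periodic. Under $x\mapsto x+\tau v$ with $v\in\Lambda^\vee$, it is multiplied by $\exp\bigl(2\pi\ii\sum_{j\ \mathrm{omitted}}z_j\dpr{\bar\beta_j',v}\bigr)$. Put $w_j=s_{i_1}\cdots s_{i_j}$ and $\phi_j=\dpr{\bar w_j^{-1}\xi,\bar u_j^{-1}v}$. Since $s_\alpha y=y-\dpr{\alpha'',y}\alpha'$, the difference $\phi_{j-1}-\phi_j$ equals $z_j\dpr{\bar\beta_j',v}$ for omitted $j$, and it is zero for kept $j$. The sum in the exponent is therefore $\phi_0-\phi_l$. Both $w_l\omega$ and $u_l\omega$ are translations, so $\bar w_l=\bar u_l$ and $\phi_l=\phi_0$. Thus the second product is elliptic as well. Summing over $W$ and using $w(G_{\mu'})=G_{w\mu'}$, we obtain (ii).
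\end{proof}

\section{Duality for the classical Hamiltonians}\label{s3}

\subsection{}
Write $F\in A_0^\vee$ as $F=\sum_\mu h_\mu(\xi)G^\vee_\mu(\xi)e^\mu$. For $v\in V$ define
\begin{equation}\label{phi}
\Phi_v(F)=\sum_\mu e^{-2\pi\ii c\dpr{v,\mu}}h_\mu(\xi)Y^\mu(\xi)\,,\qquad \Psi(F)=\sum_\mu h_\mu(\xi)Y_c^\mu(\xi)\,.
\end{equation}
The map $\Phi_v$ substitutes $e^{-2\pi\ii c\dpr{v,\mu}}\YH^\mu$ for $e^\mu$, so it is an algebra homomorphism. Its classical limit is $\Psi$, whatever $v$ is. In the notation of \cite{Ch}, $\Phi_0(F)=F(\xi,\YH)$ and $\Psi(F)=F(\xi,\YH_c)$. The vector $v$ is needed only for special couplings.

\begin{theorem}\label{dual}
(i) For $F\in\I^\vee$, the poles of $\Phi_v(F)$ in $\xi$ lie on the hyperplanes $\xi_\alpha=k+l\tau$ with $k,l\in\Z$ and $l\ne\dpr{\alpha'',v}$. In particular, $\Phi_0(F)$ is holomorphic near $\xi=0$.

(ii) A $W$-invariant $F\in A_0^\vee$ belongs to $\I^\vee$ if and only if $\Psi(F)\in A_0$, that is, $\Psi(F)$ is independent of $\xi$ and involves no $w\in W\setminus\{1\}$.

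(iii) $\I^\vee$ is an algebra. Any family of monic elements of $\I^\vee$, one of each dominant weight, is a basis. Any monic elements of $\I^\vee$ of weights $b_1,\dots,b_n$ are free generators.

(iv) $\Psi:\I^\vee\to\I$ is an isomorphism with inverse $\Psi^\vee$. It sends monic elements to monic elements of the same weight. If $R$ is simply laced and $\dpr{\alpha,\alpha}=2$, so that the two systems coincide, then $\Psi$ is the identity.
\end{theorem}
The proof takes up the rest of this section.

\subsection{}
Fix $\alpha\in R$. Let $\mathcal O$ be the ring of meromorphic functions of $\xi$ with no pole along $\xi_\alpha=0$, and put
\[
\mathcal Z=\mathcal O[P^\vee]\left[\frac{e^{\alpha^\vee}-1}{\xi_\alpha}\right]\subset A_0^\vee\,.
\]

\begin{lemma}\label{lattice}
We have $\I^\vee\subset\mathcal Z$.
\end{lemma}

\begin{proof}
Let $\equiv$ denote congruence modulo $\xi_\alpha\mathcal Z$. Then $e^{\alpha^\vee}\equiv1$, and therefore $s_\alpha(g)\equiv g$ for all $g\in\mathcal O[P^\vee]$. Consider the $\mathcal Z$-module of columns
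\[
\mathcal N=\{(f_w)\mid f_w\in\mathcal Z,\ \ f_{s_\alpha w}\equiv f_w\ \text{ for all }w\in W\}\,.
\]
Let $\epsilon_w$ be the standard basis vectors, and let $w$ run over representatives of the pairs $\{w,s_\alpha w\}$. The vectors $\epsilon_w+\epsilon_{s_\alpha w}$ and $\xi_\alpha\epsilon_w$ form a basis of $\mathcal N$ over $\mathcal Z$. They also form a basis of the module of all columns over $A_0^\vee$. So any matrix over $A_0^\vee$ which preserves $\mathcal N$ has its trace in $\mathcal Z$. It therefore suffices to show that each factor in the dual classical version of \eqref{word} preserves $\mathcal N$.

By \eqref{rep}, the module $\mathcal N$ is preserved by $W$, by all $e^\mu$, and by functions of $\xi$ holomorphic at the origin. Since $\sigma_z$ has residue $1$ at zero for every $z$,
\[
\sigma_m(\xi_i)s_i-\sigma_z(\xi_i)=\Delta+g_1s_i+g_2\,,\qquad \Delta=\xi_i^{-1}(s_i-1)\,,
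\]
with $g_1,g_2$ holomorphic at the origin. It remains to consider $\Delta$.

Let $a_i=\beta+k\delta$, $f\in\mathcal N$, $w\in W$ and $\gamma=w\beta$. Then
\[
(\Delta f)_w=\xi_\gamma^{-1}\bigl((s_i-1)f\bigr)_w=\xi_\gamma^{-1}\bigl(e^{k\gamma^\vee}f_{s_\gamma w}-f_w\bigr)\,.
\]
If $\gamma\ne\pm\alpha$, then $\xi_\gamma^{-1}$ and $\xi_{s_\alpha\gamma}^{-1}$ are congruent elements of $\mathcal O$. As $(s_i-1)f\in\mathcal N$, the components of $\Delta f$ at $w$ and $s_\alpha w$ are congruent elements of $\mathcal Z$. If $\gamma=\pm\alpha$, then the last bracket lies in $\xi_\alpha\mathcal Z$, so $(\Delta f)_w\in\mathcal Z$. Moreover, in this case
\[
(\Delta f)_{s_\alpha w}=-\xi_\gamma^{-1}\bigl(e^{-k\gamma^\vee}f_w-f_{s_\alpha w}\bigr)=e^{-k\gamma^\vee}(\Delta f)_w\equiv(\Delta f)_w\,.
\]
Hence $\Delta f\in\mathcal N$.
\end{proof}

\begin{lemma}\label{nopole}
If $F\in\mathcal Z$ and $\dpr{\alpha,v}=0$, then $\Phi_v(F)$ has no pole along $\xi_\alpha=0$.
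\end{lemma}

\begin{proof}
By \eqref{ci}, $C_{s_i}$ is holomorphic near $\xi_i=0$ and equals $1$ on that hyperplane. By \eqref{coc}, all $C_w^{\pm1}$ are holomorphic near $\xi=0$. Since $\Phi_v$ is a homomorphism and $\Phi_v(e^{\alpha^\vee})=\YH^{\alpha^\vee}$, we only need that $\YH^{\alpha^\vee}=1$ on $\xi_\alpha=0$. This is \cite[Lemma 6.18]{Ch}; here is a proof valid for both systems.

Write an affine root $a$ with $\bar a=\alpha$ as $a=w(a_i)$. Then $s_aw=ws_i$, so
\[
C_{s_a}(\xi)\,C_w(s_\alpha\xi)=C_w(\xi)\,C_{s_i}(\bar w^{-1}\xi)\,.
\]
On $\xi_\alpha=0$ we have $s_\alpha\xi=\xi$, and the last factor is $1$. Hence $C_{s_a}=1$ there. Now apply \eqref{coc} to $t(\alpha^\vee)=s_{\alpha+\delta}s_\alpha$.
\end{proof}

\subsection{}
\emph{Proof of Theorem \ref{dual}(i).} By Lemma \ref{expand}(ii) and \eqref{phi}, all poles lie on hyperplanes $\xi_\alpha=k+l\tau$. The same lemma and \eqref{shift} give
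\begin{equation}\label{shift2}
\Phi_v(F)(\xi+u_1+\tau v_1)=E_{v_1}\,\Phi_{v-v_1}(F)(\xi)\,E_{v_1}^{-1}\,,\qquad u_1,v_1\in\Lambda\,.
\end{equation}
Since $\alpha$ is conjugate to a simple root, we may choose $\dpr{\alpha'',u_1}=k$ and $\dpr{\alpha'',v_1}=l$. If $l=\dpr{\alpha'',v}$, then by Lemmas \ref{lattice} and \ref{nopole} the right-hand side has no pole along $\xi_\alpha=0$. So $\Phi_v(F)$ has none along $\xi_\alpha=k+l\tau$. \qed

\medskip
\noindent\emph{Proof of (ii) and (iii).} Let $F\in\I^\vee$ and write $\Psi(F)=\sum_{w\in\Wh}d_w(x,\xi)w$. This is the classical limit of $\Phi_v(F)$ for every $v$, so by (i) it is entire in $\xi$. By \eqref{shift2}, $d_w$ is $\Lambda$-periodic in $\xi$, and
\[
d_w(x,\xi+\tau v)=e^{2\pi\ii\dpr{v-\bar wv,x}}d_w(x,\xi)\,,\qquad v\in\Lambda\,.
\]
A Fourier mode $e^{2\pi\ii\dpr{\gamma,\xi}}$ can thus occur in $d_w$ only if $\tau\dpr{\gamma,v}-\dpr{v-\bar wv,x}\in\Z$ for all $v\in\Lambda$ and all $x$ in an open set. This forces $\bar w=1$ and then $\gamma=0$. Hence $\Psi(F)\in A_0$.

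Conversely, let $F\ne0$ be $W$-invariant with $\Psi(F)\in A_0$. Let $b$ be maximal among the dominant coweights with $h_b\ne0$. By Lemma \ref{expand}(i), the coefficient of $t(b)$ in $\Psi(F)$ is $h_b(\xi)G_b(x)$, so $h_b$ is a constant. Subtracting from $F$ the product of $h_b$ and any monic element of $\I^\vee$ of weight $b$ removes the orbit $Wb$, and introduces only lower orbits. After finitely many such steps we reach zero. This proves (ii) and the statement about bases.

By (ii), $\I^\vee$ is an algebra. The monomials in monic elements of weights $b_1,\dots,b_n$ are monic, one of each weight, so they form a basis. This proves (iii). \qed

\subsection{}
\emph{Proof of (iv).} Let $F\in\I^\vee$ and $H=\Psi(F)$. By \eqref{inter} and the invariance of $F$, the element $H$ commutes with the classical limit of $C_{s_i}$ for $i\ge1$. By \eqref{ci} it then commutes with $s_i$, so $H\in A_0^W$. Lemma \ref{expand}(i) shows that $H$ is monic of weight $b$ if $F$ is. We claim that $\Psi^\vee(H)=F$.

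All operators in what follows are classical. Let $\mathbb K$ be the field of meromorphic functions of $(x,y)\in V\times V$, and let $\mathcal C=\mathbb K\rtimes(\Wh\times\Wh)$. The two copies of $\Wh$ act on $x$ and on $y$ through their linear parts, and we write their elements as $w$ and $\check w$. Let $\mathcal C_1$ and $\mathcal C_2$ be the subalgebras generated by $\mathbb K$ together with the first and the second copy, respectively.

By \eqref{coc}, the elements $U_w=C_w(-y)\check w$ satisfy $U_uU_w=U_{uw}$. They form a basis of $\mathcal C$ as a left $\mathcal C_1$-module. Hence
\[
\mathcal J=\sum_w\mathcal C\,(U_w-1)=\sum_w\mathcal C_1(U_w-1)
\]
is a left ideal with $\mathcal J\cap\mathcal C_1=0$. Put $y_i=\dpr{\bar a_i'',y}$. The left ideal $\mathcal J$ is generated by the elements $\omega\check\omega-1$, with $\omega$ of length zero, and
\[
\sigma_m(y_i)\,\check s_i\,(U_{s_i}-1)=\sigma_m(x_i)s_i-\sigma_m(y_i)\check s_i-\sigma_{y_i}(x_i)\,,\qquad i=0,\dots,n\,.
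\]
Repeat the construction for the dual system, with coordinate $y$ and dynamical variable $-x$. Since $\sigma_{x_i}(y_i)=-\sigma_{y_i}(x_i)$, we get the same generators up to sign, and so the same ideal. In particular, $\mathcal J\cap\mathcal C_2=0$.

Regard $A_0$ and $A_0^\vee$ as subalgebras of $\mathcal C_1$ and $\mathcal C_2$, with coordinates $x$ and $y$. Let $*$ reverse the signs of coordinates and momenta. We have $\check t(-\mu)U_{t(\mu)}=\YH_c^\mu(-y)$, so $\check t(-\mu)-\YH^\mu_c(-y)\in\mathcal J$. This relation and its dual give
\[
F^*-\Psi(F)|_{\xi=-y}\in\mathcal J\,,\qquad H-\Psi^\vee(H^*)|_{\zeta=-x}\in\mathcal J\,.
\]
As $\Psi(F)=H$, the sum of these two elements lies in $\mathcal J\cap\mathcal C_2$. Therefore $\Psi^\vee(H^*)=F^*$.

On $W$-invariants, $*$ agrees with $-w_0$, where $w_0\in W$ is the longest element. The map $-w_0$ permutes $a_0,\dots,a_n$ and preserves $m$, so it commutes with $\Psi^\vee$. The claim $\Psi^\vee(H)=F$ follows.

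By the dual version of (ii), $H\in\I$. Exchanging the two systems, we see that $\Psi$ and $\Psi^\vee$ are mutually inverse. If the systems coincide, then $\Psi$ is an involution which is unitriangular in a monic basis, so it is the identity. \qed

\section{Lax pairs for the higher Hamiltonians}\label{s4}

\subsection{}
Let $\lambda\ne0$ be any dominant coweight, and let $I=\{i\ge1\mid\dpr{a_i,\lambda}=0\}$. Write $W_I$ for the stabiliser of $\lambda$, $R_I$ for its root system and $e_I$ for its symmetrizer. The subspace $M'=e_IM$ consists of the columns constant on the cosets $wW_I$, so they have $N=|W\lambda|$ independent components. The spectral parameter runs over
\[
\Xi=\{\xi\in V\mid \xi_i=-m_i\ \text{ for }i\in I\,,\quad \xi_\alpha\notin\Gamma\ \text{ for }\alpha\notin R_I\}\,.
\]
The quantum Lax matrix $\mathcal L(\xi)$ is the restriction of $Y^\lambda(\xi)$ to $M'$ (see Lemma \ref{pres}), and $L(\xi)$ is its classical limit. For $\lambda=b_k$ we have $\xi=-\rho_m+\eta b_k$ with $\eta\in\CC$, and $\mathcal L$ is the matrix of \cite[Theorem 6.15]{Ch}.

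\begin{theorem}\label{main}
Let $R$ be any reduced irreducible root system, and let $m_\alpha\in\CC\setminus\Gamma$ be any couplings.

(i) There is an algebra homomorphism $\I\to\D_q^W$, $H\mapsto\widehat H$, such that $\widehat H$ has classical limit $H$. In particular, $\I$ is Poisson commutative. If $\rho_m$ is regular, then the $L^b_c$, $b\in P^\vee_+$, form a basis of $\I$, and $\widehat{L^b_c}=L^b$.

(ii) For every $\lambda$ and every $H\in\I$ there is an $N\times N$ matrix $\mathcal A_H(\xi)$ of difference operators, holomorphic in $\xi\in\Xi$ and with zero classical limit, such that for all $H,H'\in\I$
\begin{equation}\label{qlax}
[\mathcal L,\ \widehat H\mathbf 1+\mathcal A_H]=0\,,\qquad [\widehat H\mathbf 1+\mathcal A_H,\ \widehat H'\mathbf 1+\mathcal A_{H'}]=0\,.
\end{equation}

(iii) The classical limits $A_H$ of $c^{-1}\mathcal A_H$ satisfy
\begin{equation}\label{clax}
\{H,L\}=[L,A_H]\,,\qquad \{H,A_{H'}\}-\{H',A_H\}+[A_H,A_{H'}]=0\,.
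\end{equation}
\end{theorem}

\subsection{}
If $\rho_m$ is regular, put $v=0$. Otherwise put $v=-\operatorname{Im}\rho_m/\operatorname{Im}\tau$. In both cases $\dpr{\alpha'',v}=l$ for every hyperplane $\xi_\alpha=k+l\tau$ through $-\rho_m$. For $\alpha\in R_I$, the function $\xi_\alpha$ is constant on $\Xi$ and equals its value at $-\rho_m$. So by Theorem \ref{dual}(i), $\Phi_v(F)$ with $F\in\I^\vee$ is holomorphic near $-\rho_m$ and near each point of $\Xi$.

Part (i) of the next lemma adapts arguments from \cite{KH} and \cite[\S\,6.5]{Ch}.

\begin{lemma}\label{pres}
(i) Let $J\subset\{1,\dots,n\}$, and let $\xi$ be regular with $\xi_i=-m_i$ for $i\in J$. Then $(1-s_i)Y^\mu e_J=0$ for all $\mu\in P^\vee$ and $i\in J$. If $\dpr{a_i,\mu}<0$ for some $i\in J$, then $Y^\mu e_J=0$.

(ii) For all $m$, all $\xi\in\Xi$ and all $F\in\I^\vee$, the operators $Y^\lambda$ and $\Phi_v(F)$ preserve $M'$. At $\xi=-\rho_m$, the operator $\Phi_v(F)$ preserves $eM$.
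\end{lemma}

\begin{proof}
(i) Put $B_i=\sigma_m(-\xi_i)C_{s_i}(s_i\xi)=\sigma_m(x_i)s_i-\sigma_{-\xi_i}(x_i)$. Relation \eqref{inter} gives
\[
B_i\,Y^\mu(\xi)=Y^{s_i\mu}(s_i\xi)\,B_i\,.
\]
When $\xi_i=-m_i$ we have $B_i=\sigma_m(x_i)(s_i-1)$, and multiplying by $e_J$ on the right gives the first claim. If $\dpr{a_i,\mu}<0$, then $t(\mu)a_i<0$, so $t(\mu)=ws_i$ with $w$ of smaller length. Then $Y^\mu$ is a product of $R$-matrices followed by $wB_i$. This gives the second claim.

(ii) We may take $F=S_b^\vee(\zeta)$. Keep $\zeta$ and $v$ fixed and let $m$ vary. By \eqref{term}, $\Phi_v(F)$ becomes holomorphic in $(m,\xi)$ after multiplication by a product of functions $\theta(\xi_\alpha)$. Theorem \ref{dual}(i) holds for each $m$, so $\Phi_v(F)$ itself is holomorphic in $(m,\xi)$ near the point in question. The same is true of $Y^\lambda$ at points of $\Xi$.

Take $J=I$ or $J=\{1,\dots,n\}$. The equations $\xi_i=-m_i$, $i\in J$, define a linear space of pairs $(m,\xi)$, on which no $\xi_\alpha$ vanishes identically. The pairs with regular $\xi$ are therefore dense in it, and (ii) follows from (i) by continuity.
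\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $H\in\I$ let $F=\Psi^{-1}(H)=\sum h_\mu G_\mu^\vee e^\mu$. Define $\widehat H\in\D_q$ by
\[
\Phi_v(F)(-\rho_m)\,e=\widehat He\,.
\]
By Lemma \ref{pres}(ii), $\widehat H$ is $W$-invariant. So $\widehat He=e\widehat H$, which implies that $H\mapsto\widehat H$ is multiplicative. The classical limit of $\Phi_v(F)$ is $H$, and hence so is that of $\widehat H$.

If $\rho_m$ is regular, then \eqref{phi} and Lemma \ref{pres}(i) give
\begin{equation}\label{tri}
\widehat H=\sum_{\mu\in P^\vee_+}h_\mu(-\rho_m)L^\mu\,.
\end{equation}
As $F$ runs over a monic basis, these relations are unitriangular, with coefficients independent of $c$. So each $L^b$ equals $\widehat H$ for some $H$, which must be $L_c^b$, and these $H$ form a basis. This proves (i).

Now set $\mathcal A_H=\Phi_v(F)|_{M'}-\widehat H\mathbf 1$. Both terms have classical limit $H\mathbf 1$, so $\mathcal A_H$ has zero classical limit. The operators $\Phi_v(F)$ and $Y^\lambda$ all commute, which gives \eqref{qlax}. Recall that $[\widehat H,\widehat H']=0$. Dividing the two relations \eqref{qlax} by $c$ and $c^2$ and passing to the limit, we get \eqref{clax}.
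\end{proof}

\begin{remark}
It may happen that $\rho_m$ is not regular, but $L^b$ extends holomorphically to this value of $m$; for minuscule $b$ it always does. Then $L^b_c\in\I$, because the coefficients of $L^b_c$ in the basis $S_\mu(\xi)$ are found by triangular elimination and so are continuous in $m$. In this case $\mathcal A_H+(\widehat H-L^b)\mathbf 1$, with $H=L^b_c$, is a Lax partner for $L^b$ itself.
\end{remark}

\subsection{}
Applying Theorem \ref{main}(i) to the dual system, and then using Theorem \ref{dual} and \eqref{tri}, we obtain the expected extension of \cite[Proposition 6.13]{Ch}.

\begin{cor}
Let $\rho_m$ and $\rho_m^\vee$ be regular for their respective systems. For any $b\in P^\vee_+$ write $L^{b,\vee}_c=\sum h_\mu G_\mu^\vee e^\mu$. Then $L_c^{b,\vee}(\xi,\YH)$ is holomorphic near $\xi=0$, and for all $\xi$
\[
L_c^{b,\vee}(\xi,\YH_c)=L^b_c+\sum_{\mu\in P^\vee_+,\ \mu<b}h_\mu(-\rho_m)L_c^\mu\,.
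\]
If $R$ is simply laced, the last sum vanishes.
\end{cor}

\begin{remark}
For (quasi-)minuscule $b$ the sum is a constant, as in \cite{Ch}. This fails in general. Suppose $R$ is not simply laced, and take $\alpha'=\alpha$ and $b=\varphi^\vee$. By \cite[Theorem 6.10]{Ch} the constant is
\[
g=-\sigma_{-\dpr{\varphi,\rho_m^\vee}}\bigl(-\dpr{\varphi^\vee,\rho_m}\bigr)\prod_{\dpr{\alpha,\varphi}>0}\sigma_{m_\alpha}\bigl(-\dpr{\alpha^\vee,\rho_m}\bigr)\,.
\]
It is nonzero for generic $m$, since $\varphi\in R$ and $\varphi^\vee\in R^\vee$ have different heights. As $L^{2b}=(L^b)^2$ in both systems, $L_c^{2b,\vee}(\xi,\YH_c)=L_c^{2b}+2gL_c^b+g^2$.
\end{remark}

\section{Spectral invariants of the Lax matrix}\label{s5}

\subsection{}
Fix $\xi\in\Xi$ such that
\begin{equation}\label{nondeg}
\wp(\xi_\alpha)\ne\wp(m_\alpha)\qquad\text{for all }\alpha\notin R_I\,.
\end{equation}
For fundamental $\lambda$ this excludes a discrete set of values of the spectral parameter. Write $\det(z-L(\xi))=\sum_{k=0}^N(-1)^k\chi_kz^{N-k}$. Let $\mathcal S\subset A_0$ be the algebra generated by the $\chi_k$, or equivalently by the $\tr L(\xi)^k$. Put
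\[
r_\lambda=[P^\vee:\Z W\lambda]\cdot[\Aut(W\lambda):W]\,,
\]
where $\Z W\lambda$ is the lattice spanned by the orbit $W\lambda$, and $\Aut(W\lambda)$ is the group of linear maps preserving this orbit.

\begin{theorem}\label{spec}
Let $R$, $m$ and $\lambda$ be as in Theorem \ref{main}.

(i) We have $\mathcal S\subset\I$, and $\I$ is a finitely generated $\mathcal S$-module of rank at most $r_\lambda$. In particular, the $\tr L(\xi)^k$ are in involution, and $n$ of them are independent.

(ii) For $H\in A_0$ the following are equivalent: (a) $H\in\I$; (b) $\{H,L(\xi)\}=[L(\xi),A]$ for some matrix $A$; (c) $\{H,\mathcal S\}=0$.

(iii) Let $H\in\I$. If a meromorphic vector field $\partial$ on the phase space satisfies $\partial L=[L,A_H]$ for all values of the spectral parameter, then $\partial=\{H,\cdot\,\}$.
\end{theorem}

The proof is given in \S\,\ref{fin}, after three lemmas. Fix a regular $\zeta$ and put $F_j=S^\vee_{b_j}(\zeta)$ and $H_j=\Psi(F_j)$. These depend holomorphically on $m$, and $\I=\CC[H_1,\dots,H_n]$. For $\mu=\sum\mu_jb_j$ write $H^\mu=\prod H_j^{\mu_j}$. Call a real vector $\nu$ \emph{generic} if $\dpr{\cdot,\nu}$ is injective on $P^\vee$.

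\subsection{}
We first show that $\I$ is a maximal Poisson commutative subalgebra.

\begin{lemma}\label{max}
If $H\in A_0$ and $\{H,\I\}=0$, then $H\in\I$.
\end{lemma}

\begin{proof}
Order the exponents by means of a generic dominant $\nu$. Put
\[
X^\mu=\prod_{\alpha>0}\sigma_m(x_\alpha)^{\dpr{\alpha,\mu}}\,e^\mu\,,\qquad\mu\in P^\vee\,.
\]
The logarithmic derivative of the coefficient of $X^\mu$ in the direction $\mu'$ is symmetric in $\mu$ and $\mu'$. Hence the $X^\mu$ Poisson commute. The leading term of $H_j$ is $X^{b_j}$. Let $g(x)X^\mu$ be the leading term of $H\ne0$. The top term of $\{H_j,H\}=0$ gives $\partial_{b_j}g=0$ for all $j$, so $g$ is constant.

If $H$ is $W$-invariant, then $\mu$ is dominant, and $H-gH^\mu$ has a lower leading term. Only finitely many dominant coweights lie below $\mu$ in our order, so by induction $H\in\I$.

In general, the coefficients of $\prod_{w\in W}(z-w(H))$ lie in $\I$ by the case just treated. So $H$ is integral over $\I$. The least order of vanishing of the coefficients along the hyperplane $x_i=m_i$, $i\ge1$, is a valuation on $A_0$. It is nonnegative on $\I$ by Lemma \ref{expand}(ii), and therefore on $H$. The coefficient of $X^\mu$ has order $\dpr{a_i,\mu}$ along this hyperplane. So $\mu$ is again dominant, and the same induction applies.
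\end{proof}

By \eqref{clax}, each $\chi_k$ Poisson commutes with $\I$. Hence $\mathcal S\subset\I$, and we can write
\[
\chi_k=\sum_{\mu\in P^\vee_+}\chi_{k,\mu}H^\mu\,,\qquad\chi_{k,\mu}\in\CC\,.
\]

\subsection{}
Let $K=\CC(H_1,\dots,H_n)$. By a \emph{degree} on a field we mean the negative of a real valuation trivial on $\CC$. For generic dominant $\nu$ there is a unique degree $d_\nu$ on $K$ with $d_\nu(H^\mu)=\dpr{\mu,\nu}$. For any real $\nu$, order the orbit $W\lambda$ by decreasing values of $\dpr{\cdot,\nu}$, and let $\Sigma_k(\nu)$ be the sum of the first $k$ values.

\begin{lemma}\label{newton}
Let $\nu$ be dominant. If $\chi_{k,\mu}\ne0$, then $\dpr{\mu,\nu}\le\Sigma_k(\nu)$. If $\nu$ is generic and $\mu$ is the sum of the first $k$ elements of $W\lambda$, then $\chi_{k,\mu}\ne0$.
\end{lemma}

\begin{proof}
By continuity we may take $\nu$ generic. Suppose first that $\xi$ is regular, and that $\sigma_m(\xi_\alpha)=0$ only for $\alpha=-a_i$ with $i\in I$. Such pairs $(m,\xi)$ are dense among all pairs with $\xi\in\Xi$, since for the other roots the linear function $\xi_\alpha-m_\alpha$ is not identically zero.

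Let $P_I=\{\mu\in P^\vee\mid\dpr{a_i,\mu}\ge0\ \forall i\in I\}$, and let $B=\CC[P_I]$ have basis $y^\mu$. For $\mu\in P_I$ we have $G_\mu^\vee(\xi)\ne0$, so $\YH^\mu_c(\xi)$ is defined. By Lemma \ref{pres}(i), the map $y^\mu\mapsto\YH_c^\mu|_{M'}$ is a homomorphism from $B$ to $N\times N$ matrices over $A_0$, while $Y_c^\mu|_{M'}=0$ for $\mu\notin P_I$.

Let $f_j\in B$ be obtained from $F_j$ by evaluating its coefficients at $\xi$ and writing $y^\mu$ for $e^\mu$; the terms with $\mu\notin P_I$ vanish. Our homomorphism sends $f_j$ to $H_j\mathbf 1$, and it sends $\ell=G^\vee_\lambda(\xi)y^\lambda$ to $L$. It is injective, because $B$ is an affine domain of dimension $n$ and the $H_j$ are algebraically independent. Identifying $H_j$ with $f_j$ thus makes the fraction field $K'$ of $B$ a finite extension of $K$. By the Cayley--Hamilton theorem, $\ell\in K'$ is a root of $\det(z-L)$.

There are $N$ elements $w\in W$ with $w^{-1}a_i>0$ for all $i\in I$, and for these $w^{-1}\lambda$ runs over $W\lambda$. For such a $w$, give $y^\mu$ the degree $\dpr{\mu,w\nu}$. Since $wb_j\in P_I$, the leading term of $f_j$ is $G^\vee_{wb_j}(\xi)y^{wb_j}$. So this degree on $K'$ extends $d_\nu$. The leading term of $H^{w^{-1}\lambda}$ is
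$\prod_{w^{-1}\alpha>0}\sigma_m(\xi_\alpha)^{\dpr{\alpha,\lambda}}\,y^\lambda$.
Comparing with $\ell$ and using \eqref{sig}, we find
\[
\ell=g_wH^{w^{-1}\lambda}+\text{lower degree}\,,\qquad g_w=\prod_{\alpha>0,\ w^{-1}\alpha<0}\bigl(\wp(m_\alpha)-\wp(\xi_\alpha)\bigr)^{\dpr{\alpha,\lambda}}\,.
\]

Fix an extension of $d_\nu$ to $\overline K$. Every extension of $d_\nu$ to $K'$ is induced by a $K$-embedding $K'\to\overline K$. We thus obtain $N$ roots of $\det(z-L)$ in $\overline K$, with leading terms $g_wH^{w^{-1}\lambda}$. Their degrees are distinct, so these are all the roots. Consequently, the leading term of $\chi_k$ is the product of the first $k$ of the monomials $g_wH^{w^{-1}\lambda}$.

Now take any $(m,\xi)$ satisfying \eqref{nondeg}. The coefficients $\chi_{k,\mu}$ vanish unless $\mu\le k\lambda$. They are computed from $\chi_k$ by triangular elimination, so they are continuous in $(m,\xi)$. The vanishing of the higher coefficients and the formula for the leading one therefore persist. Finally, $g_w\ne0$ by \eqref{nondeg}.
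\end{proof}

Let $d$ be an arbitrary degree on $K$. Let $\nu(d)$ be the point nearest to the origin in the polyhedron $\{\nu\mid\dpr{b_j,\nu}\ge d(H_j)\ \forall j\}$. This is the usual construction of a Newton point, cf.\ \cite{Kot}. By the Lagrange multiplier conditions, $\nu(d)=\sum t_jb_j$ with all $t_j\ge0$, and $d(H_j)=\dpr{b_j,\nu(d)}$ whenever $t_j>0$.

\begin{lemma}\label{slopes}
For any extension of $d$ to $\overline K$, the eigenvalues of $L$ have degrees $\dpr{\mu,\nu(d)}$, $\mu\in W\lambda$.
\end{lemma}

\begin{proof}
Put $\nu=\nu(d)$. We have $d(H^\mu)\le\dpr{\mu,\nu}$ for dominant $\mu$, so $d(\chi_k)\le\Sigma_k(\nu)$ by Lemma \ref{newton}. By the theory of Newton polygons, it suffices to prove equality when $k=N$, and when the $k$th value of $\dpr{\cdot,\nu}$ on $W\lambda$ is strictly greater than the next one.

For such $k$, let $\mu$ be the sum of the first $k$ elements of $W\lambda$. Then $\Sigma_k(\nu')=\dpr{\mu,\nu'}$ for all $\nu'$ near $\nu$. Taking $\nu'$ generic and dominant shows that $\chi_{k,\mu}\ne0$. The stabiliser of $\nu$ fixes $\mu$, so $\dpr{a_j,\mu}=0$ whenever $t_j=0$. Hence $d(H^\mu)=\dpr{\mu,\nu}=\Sigma_k(\nu)$.

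Suppose that $\chi_{k,\mu'}\ne0$ and $\dpr{\mu',\nu}=\dpr{\mu,\nu}$. Since $\dpr{a_j,\mu'-\mu}\ge0$ whenever $t_j=0$, the vector $\nu'=\nu+\varepsilon(\mu'-\mu)$ is dominant for small $\varepsilon>0$. Lemma \ref{newton} gives $0\ge\dpr{\mu'-\mu,\nu'}=\varepsilon|\mu'-\mu|^2$, so $\mu'=\mu$. All other monomials of $\chi_k$ thus have smaller degree, and $d(\chi_k)=\Sigma_k(\nu)$.
\end{proof}

\subsection{}\label{fin}
\emph{Proof of Theorem \ref{spec}(i).} Let $K_0$ be the fraction field of $\mathcal S$, and let $\nu$ be generic and dominant. The numbers $d_\nu(\chi_k/\chi_{k-1})$ run over $\dpr{W\lambda,\nu}$. They generate a group of rank $n$, so $K_0$ has transcendence degree $n$, and $K/K_0$ is finite.

The integral closure of $\mathcal S$ in $K$ is a normal affine domain, and so it is an intersection of discrete valuation rings of $K$. Let $d$ be the degree attached to one of them. Then all $d(\chi_k)\le0$, so all eigenvalues of $L$ have degree $\le0$. By Lemma \ref{slopes}, $\dpr{\mu,\nu(d)}\le0$ for all $\mu\in W\lambda$. The orbit spans $V$ and sums to zero, so $\nu(d)=0$ and all $d(H_j)\le0$. Hence the $H_j$ are integral over $\mathcal S$, and $\I$ is a finite $\mathcal S$-module. Its rank is $[K:K_0]$.

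To bound the rank, let $d$ be any extension of $d_\nu|_{K_0}$ to $K$, and put $\nu'=\nu(d)$. The degrees $d$ and $d_\nu$ give the same Newton polygon, so $\dpr{W\lambda,\nu'}=\dpr{W\lambda,\nu}$. The maps $\dpr{\cdot,\nu}$ and $\dpr{\cdot,\nu'}$ from $P^\vee\otimes\mathbb Q$ to $\mathbb R$ then have the same $n$-dimensional image. So $\nu'$ is generic, and $\dpr{\cdot,\nu'}=\dpr{g\,\cdot,\nu}$ for some $g\in\Aut(W\lambda)$. As $\nu'$ is dominant, there are at most $[\Aut(W\lambda):W]$ possibilities for it.

Since $\nu'$ is generic, all its $t_j$ are positive, and so $d=d_{\nu'}$. This degree has residue field $\CC$ and value group $\dpr{P^\vee,\nu'}$. The value group of $K_0$ contains $\dpr{\Z W\lambda,\nu'}$, so the ramification index is at most $[P^\vee:\Z W\lambda]$. In residue characteristic zero there is no defect: $[K:K_0]$ is the sum, over all extensions, of the ramification index times the residue degree, see \cite{EP}. Therefore $[K:K_0]\le r_\lambda$. \qed

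\medskip
\noindent\emph{Proof of (ii).} Theorem \ref{main} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. If (c) holds, the derivation $\{H,\cdot\,\}$ also kills $\I$, which is algebraic over $\mathcal S$. Then (a) follows from Lemma \ref{max}. \qed

\medskip
\noindent\emph{Proof of (iii).} The vector field $\partial_0=\partial-\{H,\cdot\,\}$ kills all entries of $L(\xi)$ for all $\xi\in\Xi$. Choose $k\ge1$ with $k\notin I$, and write $Y_c^\lambda=\sum_{u\in W}D_uu$. By \eqref{rep}, the entry of $L$ in position $(wW_I,ws_kW_I)$ is $w(D)$, where $D=\sum_{u\in s_kW_I}D_u$.

We check that $D\ne0$. Let $l$ be the length of $t(\lambda)$. The coefficient of $e^{s_k\lambda}$ in $D$ comes from the elements $s_kt(\lambda)u$ with $u\in W_I$. As $\lambda$ is dominant, the lengths of $t(\lambda)$ and $u$ add. So for $u\ne1$ these elements have length at least $l$ and differ from $t(\lambda)$, and they do not occur in \eqref{term}. The element $s_kt(\lambda)$ has length $l-1$, and it arises from exactly one subword. Its coefficient is a single nonzero product \eqref{term}.

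Take $v\in\Lambda$ with $\dpr{a_i'',v}=\delta_{ik}$ for $i\ge1$. The shift $\xi\mapsto\xi+\tau v$ preserves $\Xi$. Since $v-s_kv=a_k'$, formula \eqref{shift} shows that this shift multiplies $w(D)$ by $e^{2\pi\ii x_{wa_k}}$. So $\partial_0x_{wa_k}=0$ for all $w$, and $\partial_0$ has no component along the coordinates. It also kills $\mathcal S$, and hence $H_1,\dots,H_n$. The Jacobian of $H_1,\dots,H_n$ with respect to the momenta is nonzero, as is seen from the leading terms $X^{b_j}$. Thus $\partial_0=0$. \qed

\begin{remark}
We have $r_\lambda=1$ for the Lax matrices of sizes $27$, $56$, $240$ in types $E_6$, $E_7$, $E_8$. The same holds for those of sizes $24$ and $6$ in types $F_4$ and $G_2$, with $\lambda=\varphi^\vee$. Indeed, each of these orbits spans $P^\vee$ and has symmetry group $W$. In these cases $\I$ is the normalisation of $\mathcal S$, so every Hamiltonian is a rational function of the $\tr L(\xi)^k$.
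\end{remark}

\begin{remark}
For simply laced $R$ and $\lambda=b_k$, the rank equals $r_\lambda$. Here $\lambda-s_k\lambda=a_k^\vee$, so the shortest differences of points of $W\lambda$ are exactly the coroots. Thus $\Z W\lambda\supset Q^\vee$, and $\Aut(W\lambda)/W$ is the group of diagram automorphisms fixing $\lambda$. Together with the characters of $P^\vee/\Z W\lambda$, which rescale the $e^\mu$, these automorphisms generate a group of order $r_\lambda$. It acts faithfully on $\I$ and fixes $\det(z-L)$, so $[K:K_0]\ge r_\lambda$. We have not determined the exact rank when $R$ is not simply laced and $r_\lambda>1$.
\end{remark}

\end{document}
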